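\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{mainlemma}{Lemma}
\renewcommand{\themainlemma}{\Alph{mainlemma}}
\newtheorem{mainquestion}{Question}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Def}[Thm]{Definition}

\newcommand{\htop}{h_{top}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zp}{\mathbb{Z}^+}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\AAA}{\mathfrak{A}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[All statistical behaviors carry full entropy]{Under shadowing, all statistical behaviors of orbits carry full entropy}
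\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Hou, Lin and Tian sorted orbits into 56 cases by means of natural and Banach densities. They realized 50 cases, and showed that 35 have full topological entropy in transitive expansive systems with shadowing. We prove that all 56 cases exist, and that each has full topological entropy for every continuous map with the shadowing property. Neither expansiveness nor transitivity is needed, and we determine the entropy of each case in each open set. The almost specification property behaves differently. It forces one particular nonrecurrent case to have full entropy, but there is a homeomorphism with the periodic specification property for which the other 27 nonrecurrent cases are empty.
\end{abstract}

\keywords{Statistical $\omega$-limit set; Shadowing property; Specification property; Topological entropy}
\subjclass[2020]{37B20; 37B40; 37B65; 37C50}
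\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By a \emph{dynamical system} $(X,f)$ we mean a continuous self-map $f$ of a compact metric space $(X,d)$. The $\omega$-limit set $\omega_f(x)$ records where the orbit of $x$ goes, but not how often it goes there. Measuring the visits by different densities splits $\omega_f(x)$ into layers, and orbits can be classified according to which layers coincide. In this paper we compute the topological entropy of every class for systems with the shadowing property.

Write $\Zp=\{0,1,2,\dots\}$. For $S\subseteq\Zp$, the lower and upper densities $\underline d(S)$, $\overline d(S)$ are the lower and upper limits of $|S\cap[0,n)|/n$. The Banach lower and upper densities $\underline B(S)$, $\overline B(S)$ are the lower and upper limits of $|S\cap I|/|I|$ over intervals $I\subseteq \Zp$ with $|I|\to\infty$.

\begin{Def}
For $j=1,2,3,4,5$, we call $S$ \emph{$j$-large} if, respectively,
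$$\underline B(S)>0,\qquad \underline d(S)>0,\qquad \overline d(S)>0,\qquad \overline B(S)>0,\qquad S\text{ is infinite}.$$
Let $\Omega_j(x)$ be the set of $y\in X$ such that $\{n:f^nx\in O\}$ is $j$-large for every neighborhood $O$ of $y$. Put $\Omega_0(x)=\emptyset$ and $\Omega_6(x)=\overline{\{f^nx:n\geq0\}}$.
\end{Def}

Thus $\Omega_1,\dots,\Omega_4$ are the \emph{statistical $\omega$-limit sets} $\omega_{\underline B},\omega_{\underline d},\omega_{\overline d},\omega_{\overline B}$ of \cite{DHLT}, and $\Omega_5=\omega_f$. One always has $\Omega_0(x)\subseteq\dots\subseteq\Omega_6(x)$ and $\Omega_3(x)\neq\emptyset$.

\begin{Def}[\cite{DHLT}]
Let $\AAA$ be the set of the 56 words $\alpha=\alpha_1\cdots\alpha_6\in\{0,1\}^6$ that do not begin with $111$. A point $x$ satisfies \textbf{Case} $(\alpha)$ if
$$\Omega_{j-1}(x)=\Omega_j(x)\iff\alpha_j=1\qquad(1\le j\le 6).$$
The set of such points is denoted by $\CC(\alpha)$.
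\end{Def}

The 28 cases with $\alpha_6=1$ partition the set $Rec(f)=\{x:x\in\omega_f(x)\}$ of recurrent points. The other 28 partition its complement $NRec(f)$. We write $\htop(f,E)$ for the Bowen entropy of a set $E\subseteq X$.

\subsection{Earlier work}
Dong, Hou, Lin and Tian asked the following.

\begin{mainquestion}[\cite{DHLT}]\label{Q1}
Does each of the 56 cases occur in some system? Which of them can occur with full topological entropy?
\end{mainquestion}

Building on \cite{KW,HTW,JT}, they showed that 50 cases occur, and left open the cases
\begin{equation}\label{six}
011011,\quad 010111,\quad 010011,\quad 001011,\quad 000111,\quad 000011.
\end{equation}
Their entropy theorem concerns infinite transitive systems that are topologically expanding or topologically Anosov, that is, (positively) expansive with shadowing. It gives full entropy in every nonempty open set for 35 cases: the 28 nonrecurrent ones, the case $011111$, and the six cases $1\alpha_2\alpha_3\alpha_411$. The last six had been studied by Huang, Tian and Wang \cite{HTW} under the $g$-almost product and uniform separation properties.

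Under shadowing alone, or almost specification alone, full entropy is known for $NRec(f)$ as a whole \cite{DHLT} and for the set $\CC(011111)$ of almost periodic points \cite{DT}. The entropy of $\CC(011101)$ was left open in \cite{DT}. Jiang and Tian \cite{JT} left open the entropy of $Rec(f)\setminus BR(f)$, where $BR(f)=\{x:x\in\Omega_4(x)\}$ is the set of Banach recurrent points.

\subsection{Systems with the shadowing property}
Our main result covers all 56 cases and assumes only shadowing.

\begin{maintheorem}\label{ThmA}
Let $(X,f)$ have the shadowing property. Then for every $\alpha\in\AAA$ and every open set $U\subseteq X$,
$$
\htop(f,\CC(\alpha)\cap U)=
\begin{cases}
\htop(f,U)&\text{if }\alpha_6=0,\\
\htop(f,Rec(f)\cap U)&\text{if }\alpha_6=1.
\end{cases}
$$
In particular, $\htop(f,\CC(\alpha))=\htop(f)$ for every $\alpha\in\AAA$. If $(X,f)$ is also topologically transitive, then $\htop(f,\CC(\alpha)\cap U)=\htop(f)$ whenever $U\neq\emptyset$.
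\end{maintheorem}

This answers Question \ref{Q1} completely. For instance, the cases \eqref{six} occur with entropy $\log2$ in every cylinder of the full $2$-shift.

It is also asked in \cite{DHLT} which collections of cases a system can exhibit, and what the presence of all 56 implies. For systems with shadowing we can answer both questions, as well as the problem of Jiang and Tian.

\begin{maincorollary}\label{CorA}
Let $(X,f)$ have the shadowing property.
\begin{enumerate}[(1)]
\item The set $\{\alpha:\CC(\alpha)\ne\emptyset\}$ is $\{011111\}$, $\{011111,011110\}$ or $\AAA$. All three possibilities occur, and the last holds if and only if $\htop(f)>0$.
\item $\htop(f,Rec(f)\setminus BR(f))=\htop(f)$.
\end{enumerate}
\end{maincorollary}

\subsection{Systems with specification-like properties}
Shadowing and almost specification both give $\htop(f,NRec(f))=\htop(f)$, so one might expect a version of Theorem \ref{ThmA} under almost specification. In fact exactly one of the 28 nonrecurrent cases survives.

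\begin{maintheorem}\label{ThmB}
If $(X,f)$ has the almost specification property, then
$$\htop(f,\CC(110000))=\htop(f).$$
\end{maintheorem}

\begin{maintheorem}\label{ThmC}
There is a homeomorphism $f$ of a Cantor set with the periodic specification property and positive entropy such that $NRec(f)=\CC(110000)$.
\end{maintheorem}

Thus shadowing cannot be replaced by specification in Theorem \ref{ThmA}. We do not know the answer to the following.

\begin{mainquestion}
Exactly which recurrent cases occur in every system with the specification property and positive entropy?
\end{mainquestion}

\subsection{Applications}
The applications in \cite{DHLT} extend from 35 cases to all 56. Since expansiveness is no longer required, generic homeomorphisms are covered too.

\begin{maincorollary}\label{CorB}
Let $\alpha\in\AAA$.
\begin{enumerate}[(1)]
\item A $C^0$ generic homeomorphism $f$ of a closed smooth manifold of dimension at least $2$ satisfies $\htop(f,\CC(\alpha))=\infty$.
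\item If $f$ is a $\beta$-shift, then $\htop(f,\CC(\alpha)\cap U)=\log\beta$ for every nonempty open set $U$.
\item If $f$ is a diffeomorphism of a closed surface with H\"older derivative, or one of the Ma\~n\'e diffeomorphisms covered by \cite[Section 9.3]{DHLT}, then $\htop(f,\CC(\alpha))=\htop(f)$.
\end{enumerate}
\end{maincorollary}

\subsection{The method}
Without expansiveness, shadowing provides semi-horseshoes, that is, subsystems of an iterate of $f$ that factor onto full shifts \cite{DOT}. An equality $\Omega_{j-1}=\Omega_j$ need not lift through a factor map. Indeed, the system of Theorem \ref{ThmC} has semi-horseshoes \cite[Lemma 3.2]{DHLT}. We therefore work at all scales. We construct nested finite graphs of pseudo-orbits and refine them repeatedly, together with the initial part of the desired orbit. An arbitrary symbolic sequence is written into the orbit with few insertions, which gives the entropy bound.

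Several ingredients have earlier sources. Closing up a separated set into pseudo-orbit loops is as in \cite{DOT}. Successive refinement of pseudo-orbits was used to produce minimal subsystems in \cite{MO,LO}. Markers are used in \cite{DHLT,HLT}. Our hierarchy of blocks is in the tradition of \cite{Gr,KW} and of the symbolic constructions in \cite{DHLT,JT}. Lemma \ref{graph} is a form of a standard argument about irreducible sofic shifts; compare \cite[Section 3.3]{LM}.

\medskip
\textbf{Organization of this paper.} Section \ref{S2} fixes terminology. Section \ref{S3} constructs colored semi-horseshoes and proves the entropy estimate. Section \ref{S4} contains the main construction, and Section \ref{S5} deduces Theorem \ref{ThmA}. Theorems \ref{ThmB} and \ref{ThmC} are proved in Section \ref{S6}, and the corollaries in Section \ref{S7}.

\section{Preliminaries}\label{S2}

\subsection{Large sets of times}
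Let $1\le j\le5$. Being $j$-large passes to supersets. It is unaffected by translations, by finite modifications, and by replacing $S$ with $NS$ for an integer $N\geq1$. If $S$ is not $j$-large, then neither is its $c$-neighborhood in $\Zp$, since this has at most $(2c+1)(|S\cap I|+2c)$ points in an interval $I$. We use these facts without comment.

\begin{Lem}\label{basic}
Let $x\in X$, let $1\leq j\leq 5$, and let $F\subseteq X$ be compact.
\begin{enumerate}[(1)]
\item $\Omega_j(x)$ is closed, and $f(\Omega_j(x))\subseteq\Omega_j(x)=\Omega_j(fx)$.
\item If $\{n:f^nx\notin F\}$ is not $j$-large, then $\Omega_j(x)\subseteq F$.
\item If $j\ge3$ and $\{n:f^nx\in F\}$ is $j$-large, then $\Omega_j(x)\cap F\ne\emptyset$.
\end{enumerate}
\end{Lem}
\begin{proof}
Items (1) and (2) follow from the definition and the continuity of $f$. Item (3) follows from compactness, because for $j\geq3$ a finite union of sets that are not $j$-large is not $j$-large.
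\end{proof}

\subsection{Topological entropy}
Put $d_n(x,y)=\max_{0\le i<n}d(f^ix,f^iy)$ and $B_n(x,\eps)=\{y:d_n(x,y)<\eps\}$. A set is \emph{$(n,\eps)$-separated} if its distinct points have $d_n$-distance greater than $\eps$. For $E\subseteq X$ and $h\geq0$ let
$$C(E;h,\eps)=\lim_{n\to\infty}\inf\sum_ie^{-hn_i},$$
where the infimum is over finite or countable covers of $E$ by balls $B_{n_i}(x_i,\eps)$ with $n_i\ge n$. Then
$$\htop(f,E)=\sup_{\eps>0}\,\inf\{h\geq0:C(E;h,\eps)=0\}.$$
The empty set has entropy $0$. On compact invariant sets this is the classical entropy \cite{Bo}.

\begin{Lem}\label{bowen}
For every nonempty $E\subseteq X$, $\htop(f,E)\le\sup_{y\in E}\htop(f,\omega_f(y))$.
\end{Lem}
\begin{proof}
By \cite[Theorem 2]{Bo}, the points $y$ whose empirical measures $\frac1n\sum_{i<n}\delta_{f^iy}$ have a limit point of metric entropy at most $h$ form a set of entropy at most $h$. Every such limit point is an invariant measure on $\omega_f(y)$. Now apply the variational principle.
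\end{proof}

\begin{Lem}[{\cite[Proposition 2.1]{PS05}}]\label{PS}
Let $\mu$ be ergodic and $0<h<h_\mu(f)$. There are $\delta^*,\eps^*>0$ with the following property. For every large $n$ there is a set of at least $e^{nh}$ points such that any two of them, $x\neq y$, satisfy $d(f^ix,f^iy)>\eps^*$ for at least $\delta^*n$ indices $i\in[0,n)$.
\end{Lem}

\subsection{Shadowing property}
Two sequences in $X$ of equal length are \emph{$\eps$-close} if corresponding terms are at distance at most $\eps$. A point $x$ \emph{$\eps$-traces} a finite or infinite sequence $(x_i)$ if $d(f^ix,x_i)\le\eps$ for all its indices $i$. A \emph{$\delta$-pseudo-orbit} is a sequence $(x_i)_{i\geq0}$ with $d(fx_i,x_{i+1})<\delta$ for all $i$. The system has the \emph{shadowing property} if for each $\eps>0$ there is $\delta>0$ such that every $\delta$-pseudo-orbit is $\eps$-traced by some point.

A \emph{$\delta$-chain from $p$ to $q$} is a sequence $C=(x_0,\dots,x_{n-1})$, of length $|C|=n\geq1$, such that $x_0=p$ and $d(fx_i,x_{i+1})<\delta$ for $0\le i<n$, where $x_n:=q$. We say that $C$ \emph{ends at} $q$. A $\delta$-chain ending at $q$ can be concatenated with a $\delta$-chain from $q$. It also extends, by the orbit of $q$, to a $\delta$-pseudo-orbit.

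\begin{Lem}\label{chains}
Let $Y=\omega_f(y)$ and $\delta>0$. There is $M$ such that for all $p,q\in Y$ there is a $\delta$-chain from $p$ to $q$ of length at most $M$.
\end{Lem}
\begin{proof}
Any two points of $Y$ are joined by a $\delta/2$-chain \cite[Lemma 2.1]{HSZ}. Fix one for each ordered pair in a finite $\delta/2$-dense subset of $Y$. Given $p,q$, follow $p$ by the fixed chain from a point near $fp$ to a point near $q$.
\end{proof}

\subsection{Specification-like properties}
The system has the \emph{almost specification property} if there are functions $k(\eps)$ and $g(n,\eps)$, with $g$ nondecreasing in $n$ and $g(n,\eps)/n\to0$ for each $\eps$, such that the following holds. Given finitely many points $x_i$, numbers $\eps_i>0$ and integers $n_i\geq k(\eps_i)$, there is $x\in X$ such that, for each $i$,
$$d(f^{n_1+\dots+n_{i-1}+m}x,f^mx_i)\le\eps_i$$
for all but at most $g(n_i,\eps_i)$ values $m\in[0,n_i)$.

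A homeomorphism $f$ has the \emph{periodic specification property} if for each $\eps>0$ there is $M\in\Zp$ such that the following holds. Given points $x_1,\dots,x_k$, integers $a_i\le b_i$ and an integer $P$ with
\begin{equation}\label{gaps}
a_{i+1}-b_i>M\quad(1\le i\le k),\qquad\text{where }a_{k+1}:=a_1+P,
\end{equation}
there is $x=f^Px$ with $d(f^nx,f^nx_i)\le\eps$ for all $i$ and all $n\in[a_i,b_i]$. This property implies almost specification \cite{PS07}.

\section{Colored semi-horseshoes and entropy estimation}\label{S3}

Fix $\ell\ge1$ and $\eps>0$. Let $\Delta$ be one of the two metrics $\max_id(x_i,y_i)$ and $\frac1\ell\sum_id(x_i,y_i)$ on $X^\ell$. A point $x$ \emph{follows} a finite or infinite word $\gamma_0\gamma_1\cdots$ over $X^\ell$ if
$$\Delta\big((f^{n\ell}x,\dots,f^{n\ell+\ell-1}x),\gamma_n\big)\le\eps\quad\text{for every index }n.$$
We identify such a word with the concatenated sequence of points. For the maximum metric, following is the same as $\eps$-tracing.

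\begin{Lem}\label{colors}
Let $h>0$. Let $\Gamma\subseteq X^\ell$ be a finite set with $|\Gamma|>e^{h\ell}+6$ whose elements are at mutual $\Delta$-distance greater than $6\eps$. Then there are a multiple $N$ of $\ell$, a finite set $A$ with $\log|A|>hN$, words $L(a,i)\in\Gamma^{N/\ell}$ for $a\in A$ and $0\le i\le6$, and compact sets $K_i,Z_i\subseteq X$ with $K_i\cap Z_i=\emptyset$ for $1\le i\le6$, such that:
\begin{enumerate}
\item[(H1)] if $x$ follows $L(a,i)$, $x'$ follows $L(a',i')$ and $d_N(x,x')\le2\eps$, then $a=a'$;
\item[(H2)] if $x$ follows $L(a,i)$ and $i\ge1$, then $x\in K_i$;
\item[(H3)] if $x$ follows $L(a,j)L(a',j')$ and $j,j'<i$, then $f^nx\in Z_i$ for $0\le n<N$.
\end{enumerate}
\end{Lem}
We call $L(a,i)$ the \emph{letter} with \emph{symbol} $a$ and \emph{color} $i$.

\begin{proof}
Remove one element at a time to get $\Gamma=\Gamma_6\supsetneq\dots\supsetneq\Gamma_0$, so that $|\Gamma_0|>e^{h\ell}$. Choose $r$ with $\ell|\Gamma_{i-1}|^{r+1}<|\Gamma_i|^r$ for $1\le i\le6$.

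An \emph{$i$-window} is a block of $r\ell$ consecutive points in a word of $\Gamma_{i-1}^{r+1}$, starting at one of its first $\ell$ points. There are at most $\ell|\Gamma_{i-1}|^{r+1}$ of them. Cut a window into $r$ pieces of length $\ell$, and call it \emph{near} a word of $\Gamma_i^r$ if corresponding pieces are at $\Delta$-distance at most $3\eps$. A window is near at most one word. Hence some $m_i\in\Gamma_i^r$ is near no $i$-window. Let $m_0\in\Gamma_0^r$ be arbitrary.

Put $A=\Gamma_0^s$ and $N=(r+s)\ell$, with $s$ so large that $\log|A|>hN$. Put $L(a,i)=m_ia$. In (H1), corresponding pieces of the two letters are at distance at most $4\eps$, so they are equal.

Let $K_i$ be the set of all points $x$ as in (H2), and $Z_i$ the set of all points $f^nx$ as in (H3). Both sets are compact. An interval of length $\ell$ meets at most two of the intervals $[k\ell,(k+1)\ell)$. So for $y\in Z_i$, the first $r$ pieces of the orbit of $y$ are within $\Delta$-distance $2\eps$ of the pieces of some $i$-window. If $y$ were also in $K_i$, this window would be near $m_i$. Thus $K_i\cap Z_i=\emptyset$.
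\end{proof}

Suppose we are given $N\geq1$ and compact sets with $K_i\cap Z_i=\emptyset$ for $1\le i\le 6$. We say that $x$ has \emph{itinerary} $\kappa\in\{0,\dots,6\}^{\Zp}$ if
\begin{itemize}
\item $f^{nN}x\in K_{\kappa_n}$ whenever $\kappa_n\ge1$, and
\item $f^{nN+m}x\in Z_i$ whenever $\kappa_n,\kappa_{n+1}<i$ and $0\le m<N$.
\end{itemize}
A point that follows an infinite sequence of letters has their colors as an itinerary. One itinerary will play a special role:
\begin{equation}\label{kappa}
\kappa^*=4\,w_1w_2w_3\cdots,\qquad w_k=0^{(2k)!}\,1^{(2k+1)!}\,2^k\,3,
\end{equation}
where exponents denote repetition.

\begin{Lem}\label{read}
Let $x$ have itinerary $\kappa$, and let $1\le j\le5$ and $1\le i\le 6$.
\begin{enumerate}[(1)]
\item If $\{n:\kappa_n\ge i\}$ is not $j$-large, then $\Omega_j(x)\subseteq Z_i$.
\item If neither $\{n:\kappa_n\ne0\}$ nor $\{n:\kappa_n\ne1\}$ is $j$-large, then $\Omega_j(x)=\emptyset$.
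\item If $\kappa=\kappa^*$, then $x\in\CC(110000)$.
\end{enumerate}
\end{Lem}
\begin{proof}
Item (1) follows from Lemma \ref{basic}(2). In (2), the same lemma gives $\Omega_j(x)\subseteq Z_1$ and $\Omega_j(x)\subseteq\bigcup_{m=0}^Nf^{-m}K_1$. If the invariant set $\Omega_j(x)$ were nonempty, it would therefore meet $K_1\cap Z_1=\emptyset$.

In $\kappa^*$ the colors $0$ and $1$ both have upper density one. So $\Omega_1(x)=\Omega_2(x)=\emptyset\ne\Omega_3(x)$. For $j=3,4,5$, the set $\{n:\kappa^*_n\ge j-1\}$ is not $j$-large, so $\Omega_j(x)\subseteq Z_{j-1}$. On the other hand, $\Omega_{j+1}(x)$ meets $K_{j-1}$. For $j=3,4$ this follows from Lemma \ref{basic}(3), and for $j=5$ from $x\in K_4$. This proves (3).
\end{proof}

In the setting of Lemma \ref{colors}, put $\chi(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$, and fix $\theta\in(0,1/2)$ with
\begin{equation}\label{theta}
(1-\theta)\log|A|-\chi(\theta)\ge hN.
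\end{equation}
A sequence of letters with symbols $a_0a_1\cdots$ \emph{carries} $\xi\in A^{\Zp}$ if, for all large $n$, the prefix of $\xi$ of length $\lceil(1-\theta)n\rceil$ is a subsequence of $a_0\cdots a_{n-1}$. The subsequence need not be consecutive.

\begin{Lem}\label{entropy}
Let $E\subseteq X$ and $n_*\in\Zp$. Suppose that for each $\xi\in A^{\Zp}$ there is $x_\xi\in E$ such that $f^{n_*}x_\xi$ follows a sequence of letters carrying $\xi$. Then $\htop(f,E)\ge h$.
\end{Lem}
\begin{proof}
Fix $x_\xi$ and its sequence of letters for each $\xi$. Let $\Xi_q$ be the set of $\xi$ for which the subsequence condition holds for all $n\ge q$. Let $\nu$ be the outer measure of the uniform Bernoulli measure on $A^{\Zp}$. The sets $\Xi_q$ cover $A^{\Zp}$, so $\nu(\Xi_q)>0$ for some $q\geq1$.

Consider a ball $B_u(y,\eps)$ with $n:=\lfloor(u-n_*)/N\rfloor\ge q$. By (H1), the first $n$ symbols are the same for all $\xi$ such that $x_\xi$ lies in this ball. A word of length $n$ has at most $\binom n{\lfloor\theta n\rfloor}\le e^{n\chi(\theta)}$ subsequences of length $\lceil(1-\theta)n\rceil$. By \eqref{theta},
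$$\nu\{\xi\in\Xi_q:x_\xi\in B_u(y,\eps)\}\le e^{n\chi(\theta)}|A|^{-(1-\theta)n}\le e^{-hNn}\le e^{h(n_*+N)}e^{-hu}.$$
Summing over a cover of $E$ gives $C(E;h,\eps)\ge e^{-h(n_*+N)}\nu(\Xi_q)>0$.
\end{proof}

\section{Realization of the 56 cases}\label{S4}

In this section $\Delta$ is the maximum metric.

\begin{mainlemma}\label{LemA}
Let $(X,f)$ have the shadowing property, and let $\eps,\delta_0>0$ be such that every $\delta_0$-pseudo-orbit is $\eps/4$-traced. Let $\Gamma$ be as in Lemma \ref{colors}, and suppose that its elements are $\delta_0$-chains from a point $z$ to itself. Let $\alpha\in\AAA$. Let $R$ be a $\delta_0$-chain ending at $z$ if $\alpha_6=0$, and the empty sequence if $\alpha_6=1$.

Then for every $\xi\in A^{\Zp}$, some $x\in\CC(\alpha)$ $\eps$-traces the concatenation of $R$ with a sequence of letters carrying $\xi$.
\end{mainlemma}

\subsection{A lemma on graphs}
Graphs are finite and directed, and may have loops and multiple edges. Paths may repeat edges. Components are strongly connected components, possibly consisting of one vertex and no edge. Given a graph homomorphism $H\to G$, a component of $H$ is \emph{full} if every finite path of $G$ lifts to a path in that component.

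\begin{Lem}\label{graph}
Let $G$ be strongly connected with at least one edge, and let $p$ be a vertex of $G$. Suppose that every finite path of $G$ lifts to $H$. Then there is a closed path $\mathfrak m$ at $p$ such that every lift of $\mathfrak m$ visits a full component. In particular, a full component exists.
\end{Lem}
\begin{proof}
For each component that is not full, choose a path of $G$ that does not lift to it. Let $w$ be a nonempty closed path at $p$ containing all these as subpaths. Put $\mathfrak m=w^c$, where $c$ is the number of components. A path of $H$ changes component at most $c-1$ times. So in any lift of $\mathfrak m$, one copy of $w$ is lifted inside a single component, and that component must be full.
\end{proof}

\subsection{Types}
Fix $\alpha$ and $\xi$. For $0\le j\le 6$ put
$$t_j=|\{1\le i\le j:\alpha_i=0\}|.$$
Since $\alpha\in\AAA$, we have $t_3\ge1$. We will construct $x$ and sets $\Lambda^t$, distinct for distinct $t$ and with $\Lambda^0=\emptyset$, such that $\Omega_j(x)=\Lambda^{t_j}$ for $j\le5$.

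The \emph{types} are the integers $1\prec2\prec\dots\prec t_5$. If $\alpha_1=1$, we add two incomparable types $\flat,\sharp\prec1$, which will serve to make $\Omega_j(x)$ empty when $t_j=0$. Every type $t\neq t_5$ has a unique immediate successor $t^+$. The \emph{color} of an integer type $t$ is $t$, that of $\flat$ is $0$, and that of $\sharp$ is $1$.

Put $\eps_k=2^{-k-1}\eps$ and $\eta_k=\sum_{l\ge k}\eps_l=2^{-k}\eps$. Starting from the given $\delta_0$, choose $\delta_k\downarrow0$ such that every $\delta_k$-pseudo-orbit is $\eps_k/2$-traced. For a chain $C$ write $\|C\|=|C|/N$.

For each $k\ge0$ we construct an integer $n_k$, a graph $G_k$ and a chain $u_k$. The graph has a vertex $p_k$ and, if $\alpha_1=1$, a second vertex $q_k$. The \emph{base vertex} of $\sharp$ is $q_k$, and that of every other type is $p_k$. The edges are:
\begin{itemize}
\item for each type $t\preceq t_4$ and each $w\in A^{n_k}$, a \emph{data loop} $D_k(t,w)$ of type $t$ at the base vertex of $t$;
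\item one further loop $E_k$ at $p_k$, of type $t_5$;
\item if $\alpha_1=1$, two \emph{bridges} of type $1$, from $p_k$ to $q_k$ and from $q_k$ to $p_k$.
\end{itemize}
The edges of type $\preceq t$ span a strongly connected subgraph $G_k^t$, and $G_k^{t_5}=G_k$.

Each vertex has a \emph{position} in $X$. Each edge is assigned a $\delta_k$-chain from the position of its initial vertex to that of its terminal vertex, of length divisible by $N$. We use the same symbol for a path and for its concatenated chain. We maintain two conditions:
\begin{enumerate}
\item[(a)] $n_k\le\|D_k(t,w)\|\le(1+\theta-2^{-k}\theta)n_k$, and each bridge $e$ has $\|e\|\le n_k$.
\item[(b)] $u_k$ is a $\delta_k$-chain ending at the position of $p_k$, and $|u_k|=|R|+s_kN$ for an integer $s_k\geq1$. If $\alpha_6=1$, then $u_k$ is a terminal segment of $E_k$.
\end{enumerate}

For $k=0$, let $n_0=1$ and give each vertex the position $z$. Assign to each edge a single letter having the color of its type, where the letter of $D_0(t,a)$ has symbol $a$. If $\alpha_6=1$, let $u_0=E_0$. If $\alpha_6=0$, let $u_0$ be $R$ followed by a letter of color $t_6=t_5+1$.

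\subsection{The inductive step}
Suppose that $n_k$, $G_k$ and $u_k$ are given.

\medskip
\textbf{Step 1: the graph of refinements.}
Choose $0<\rho<\frac12\min\{\eps_k,\delta_{k+1}\}$ such that $d(y,y')\le\rho$ implies $d(fy,fy')<\delta_{k+1}/2$. Let $V\subseteq X$ be finite and $\rho$-dense.

Define a graph $H$ whose vertices are the pairs $(p,v)$, with $p$ a vertex of $G_k$ and $v\in V$. The position of $(p,v)$ is $v$. Let $e$ be an edge of $G_k$ from $p$ to $p'$, and let $v,v'\in V$. If some $\delta_{k+1}$-chain from $v$ to $v'$ is $\eps_k$-close to $e$, we put one edge over $e$ from $(p,v)$ to $(p',v')$ and assign one such chain to it. This gives a homomorphism $\lambda:H\to G_k$, and every path of $H$ is $\eps_k$-close to its image.

Every finite path $P$ of $G_k$ lifts to $H$. Indeed, take a point that $\eps_k/2$-traces $P$. In its orbit, consider the terms at the starting times of the edges of $P$ and at time $|P|$. Replace each by a point of $V$ within distance $\rho$. The result is a $\delta_{k+1}$-pseudo-orbit whose first $|P|$ terms are $\eps_k$-close to $P$, and its pieces show that the required edges of $H$ exist. Tracing $u_kP$ in place of $P$, we obtain in the same way:
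\begin{enumerate}
\item[($*$)] If $P$ starts at $p_k$, there are a lift of $P$ and a $\delta_{k+1}$-chain $u'$ that is $\eps_k$-close to $u_k$ and ends at the position of the initial vertex of this lift.
\end{enumerate}

\medskip
\textbf{Step 2: constants and main edges.}
Let $\mathfrak m$ be given by Lemma \ref{graph} for $H\to G_k$ and $p_k$. For each type $t$ fix a \emph{tour} $T^t_k$, that is, a closed path in $G_k^t$ at the base vertex of $t$ which uses every edge of $G_k^t$. With $c$ the number of vertices of $H$, put
$$b_k=\|\mathfrak m\|+\sum_t\|T^t_k\|+(2c+2)\max\{\|e\|:e\text{ is an edge of }G_k\}.$$
Choose first $n_{k+1}=rn_k$ with an integer $r\geq2$, and then an integer $M_k$, so that
\begin{equation}\label{growth}
b_k\le2^{-k-1}\theta n_{k+1},\qquad M_kn_k\ge2^k(s_k+b_k+n_{k+1}).
\end{equation}

Let $(\tau_k)_{k\geq0}$ run periodically through $\{t_2,t_3\}$ if $t_2\ge1$, and through $\{\flat,\sharp,t_3\}$ if $t_2=0$. Let $w_1,\dots,w_{M_k}\in A^{n_k}$ be the next consecutive blocks of $\xi$, after those used at earlier stages. Put
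$$P'=D_k(\tau_k,w_1)\cdots D_k(\tau_k,w_{M_k})\,T_k^{t_5},$$
where, if $\tau_k=\sharp$, a bridge is inserted just before and just after the string of $M_k$ data loops. Then $P'$ is a closed path at $p_k$. We call these $M_k$ occurrences of data loops the \emph{main edges of stage $k$}.

\medskip
\textbf{Step 3: nested components.}
We choose a full component $H^{t_5}$ of $H$ and a path $\widetilde P$ ending in it.
\begin{itemize}
\item If $\alpha_6=1$, let $H^{t_5}$ be any full component, and let $\widetilde P$ be a lift of $E_kP'$ inside it.
\item If $\alpha_6=0$, apply $(*)$ to $P'\mathfrak m$, obtaining a lift and a chain $u'$. The part of the lift over $\mathfrak m$ visits a full component. Call this component $H^{t_5}$, and let $\widetilde P$ be the lift stopped at that visit.
\end{itemize}
Now descend through the types. Suppose that every finite path of $G_k^{t^+}$ lifts to $H^{t^+}$. Then every finite path of $G_k^t$ lifts to the part of $H^{t^+}$ lying over $G_k^t$. By Lemma \ref{graph}, this part has a component $H^t$ that is full over $G_k^t$.

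If $\alpha_1=0$, let $p_{k+1}$ be any vertex of $H^1$. If $\alpha_1=1$, let $p_{k+1}$ and $q_{k+1}$ be vertices of $H^\flat$ and $H^\sharp$ respectively. These vertices lie over $p_k$ and $q_k$, and they keep their positions. Each $H^t$ contains the new base vertex of $t$.

A \emph{connector} in $H^t$ is a shortest path in $H^t$ between two given vertices. It has fewer than $c$ edges. To \emph{close up} a path of $G_k^t$ in $H^t$ means to lift it to $H^t$ and add connectors from and to the new base vertex of $t$.

\medskip
\textbf{Step 4: the new initial chain.}
Prolong $\widetilde P$ by a connector in $H^{t_5}$ to $p_{k+1}$, and call the result $\widehat P$.
\begin{itemize}
\item If $\alpha_6=1$, write $\lambda(\widehat P)=E_kP_k$, and let $u_{k+1}$ be the terminal segment of the chain $\widehat P$ of length $|u_k|+|P_k|$.
\item If $\alpha_6=0$, put $P_k=\lambda(\widehat P)$ and $u_{k+1}=u'\widehat P$.
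\end{itemize}
In both cases $P_k$ is a closed path at $p_k$ that begins with $P'$, and $s_{k+1}=s_k+\|P_k\|$.

\medskip
\textbf{Step 5: the new edges.}
Each edge $e$ of $G_{k+1}$ is defined to be a path of $H$. Thus it has a $\delta_{k+1}$-chain, and it has an image $\lambda(e)$, which is a path of $G_k$.
\begin{itemize}
\item For $v_1,\dots,v_r\in A^{n_k}$, obtain $D_{k+1}(t,v_1\cdots v_r)$ by closing up the path $T_k^tD_k(t,v_1)\cdots D_k(t,v_r)$ in $H^t$.
\item The bridges are connectors in $H^1$ between $p_{k+1}$ and $q_{k+1}$.
\item If $\alpha_6=0$, obtain $E'$ by closing up $T_k^{t_5}$ in $H^{t_5}$. If $\alpha_6=1$, let $E'$ be $\widehat P$ preceded by a connector in $H^{t_5}$ from $p_{k+1}$. Obtain $F$ by closing up $T_k^1$ in $H^1$. Put $E_{k+1}=F^nE'$, with $n$ so large that $|E'|\le2^{-k}|E_{k+1}|$.
\end{itemize}

Condition (b) holds for $k+1$ by construction. By \eqref{growth},
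$$n_{k+1}\le\|D_{k+1}(t,w)\|\le(1+\theta-2^{-k}\theta)n_{k+1}+b_k\le(1+\theta-2^{-k-1}\theta)n_{k+1},$$
and each new bridge $e$ has $\|e\|\le b_k\le n_{k+1}$. So (a) holds too, and the induction is complete. We record what it has produced.
\begin{enumerate}
\item[(P1)] Each edge $e$ of $G_{k+1}^t$ is $\eps_k$-close to $\lambda(e)$, which is a path of $G_k^t$.
\item[(P2)] The path $\lambda(D_{k+1}(t,v_1\cdots v_r))$ contains $T_k^tD_k(t,v_1)\cdots D_k(t,v_r)$, and $\lambda(E_{k+1})$ contains $T_k^{t_5}$.
\item[(P3)] For each edge $e$ of $G_{k+1}$, the edges outside $G_k^{t_4}$ take up at most the fraction $2^{-k}$ of the length of $\lambda(e)$.
\item[(P4)] The chain $u_{k+1}$ is $\eps_k$-close to $u_kP_k$. The path $P_k$ consists of at most one bridge, then the main edges of stage $k$, and then a remainder containing $T_k^{t_5}$. Its edges other than the main ones have total length at most $b_kN$.
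\end{enumerate}

\subsection{The limit orbit}
By (P4), for each $i$ the $i$-th terms of the chains $u_k$ form a Cauchy sequence. Since $\delta_k\to0$, their limits form the orbit of a point $x$.

The maps $\lambda$ extend to paths by concatenation. For $l\ge k$, a path of $G_l$ thus has an \emph{expansion} in $G_k$, of the same length, obtained by applying $l-k$ of these maps. Let $Q_k$ be the infinite path of $G_k$ formed by the expansions of $P_k,P_{k+1},\dots$. Then $Q_k=P_k\lambda(Q_{k+1})$. By (P1), (P4) and induction on $l$, the chain $u_l$ is $(\eps_k+\dots+\eps_{l-1})$-close to an initial segment of $u_kQ_k$. Therefore
\begin{equation}\label{trace}
x\ \ \eta_k\text{-traces}\ \ u_kQ_k\qquad\text{for every }k\ge0.
\end{equation}
We regard $Q_k$ as starting at time $|u_k|$. Each occurrence of an edge then occupies an interval of times, and its expansions occupy the same interval.

For $k=0$, \eqref{trace} says that $x$ $\eps$-traces $R$ followed by a sequence of letters. We count letters from the end of $R$.

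\begin{Lem}\label{fill}
\begin{enumerate}[(1)]
\item The main edges of stage $l$ cover all but at most $2^{-l}s_{l+1}$ of the first $s_{l+1}$ letters.
\item The main edges, of all stages, that lie entirely within the first $n$ letters cover $n-o(n)$ of them.
\item The sequence of letters carries $\xi$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) At most $s_l+b_l$ letters are not covered, and $s_l+b_l\le2^{-l}M_ln_l\le2^{-l}s_{l+1}$.

(2) Let $s_l\le n<s_{l+1}$ with $l\ge1$. By \eqref{growth}, $n\ge2^{l-1}(s_{l-1}+b_{l-1}+n_l)$. At most $s_{l-1}+b_{l-1}$ uncovered letters precede $P_l$. If some main edge of stage $l$ is not finished within the first $n$ letters, the uncovered letters in $P_l$ belong to a bridge and to one data loop. By (a) there are at most $3n_l$ of them. Otherwise there are at most $b_l$ of them, and $n\ge M_ln_l\ge2^lb_l$. In both cases at most $7\cdot2^{-l}n$ letters are uncovered.

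(3) By (P2) and induction, $w$ is a subsequence of the symbols in the expansion of $D_l(t,w)$ in $G_0$. By (a) and (2), the first $n$ symbols therefore contain, as a subsequence, a prefix of $\xi$ of length at least $(n-o(n))/(1+\theta)$. Since $1/(1+\theta)>1-\theta$, the claim follows.
\end{proof}

\begin{Lem}\label{freq}
Let $k\ge0$ and $1\le j\le5$.
\begin{enumerate}[(1)]
\item If $t_j\ge1$, then each edge of $G_k^{t_j}$ occurs in $Q_k$ with a $j$-large set of starting times.
\item Let $t=t_j$ if $t_j\ge1$, and let $t\in\{\flat,\sharp\}$ if $t_j=0$. The set of times occupied by the edges of $Q_k$ outside $G_k^t$ is not $j$-large.
\end{enumerate}
\end{Lem}
\begin{proof}
Let $l>k$. By (P2), the expansion of $D_l(t,w)$ in $G_{k+1}$ contains at least $n_l/n_{k+1}$ data loops of type $t$. With (P1), (P2) and (a), this gives:
\begin{enumerate}
\item[($\dagger$)] The expansion of $D_l(t,w)$ in $G_k$ is a path of $G_k^t$, and it uses each edge of $G_k^t$ at least $\|D_l(t,w)\|/(2n_{k+1})$ times.
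\end{enumerate}
Moreover, $P_l$ contains a tour of $G_l$. So the expansion of every edge of $G_l$ occurs in $Q_k$. In particular, for every type $t\preceq t_4$, the path $Q_k$ contains arbitrarily long subpaths as in $(\dagger)$.

\emph{The case $j=1$.} If $t_1=1$, there are no bridges and no types $\flat,\sharp$. By (P2), the image of every edge of $G_{k+1}$ then uses every edge of $G_k^1$. Since $Q_k=P_k\lambda(Q_{k+1})$ and $G_{k+1}$ is finite, each edge of $G_k^1$ occurs with bounded gaps. This proves (1). Item (2) holds because $Q_k$ has arbitrarily long subpaths in $G_k^t$.

\emph{The case $j=2$.} If $t_2\ge1$, every main edge has type $\succeq t_2$. So (1) follows from $(\dagger)$ and Lemma \ref{fill}(2). For (2), we have $\tau_l=t$ for infinitely many $l$. By Lemma \ref{fill}(1), the edges of $G_k^t$ occupy a set of upper density one.

\emph{The case $j=3$.} We have $\tau_l=t_3$ for infinitely many $l$. So (1) follows from $(\dagger)$ and Lemma \ref{fill}(1). Every main edge has type $\preceq t_3$, so (2) follows from Lemma \ref{fill}(2).

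\emph{The case $j=4$.} Item (1) follows from $(\dagger)$ with $t=t_4$. For (2), fix $l\ge k$. A tail of $Q_k$ is a concatenation of expansions of edges of $G_{l+1}$, and these have bounded length. By (P3) and (P1), the edges outside $G_k^{t_4}$ take up at most the fraction $2^{-l}$ of each. So the times they occupy have Banach upper density at most $2^{-l}$, for every $l\geq k$.

\emph{The case $j=5$.} By (P2), the expansion of each $E_l$ with $l>k$ uses every edge of $G_k$. This proves (1). Item (2) is trivial, since $G_k^{t_5}=G_k$.
\end{proof}

\subsection{Proof of Lemma \ref{LemA}}
By \eqref{trace} and Lemma \ref{fill}(3), it remains to show that $x\in\CC(\alpha)$. For $1\le t\le t_5$, let $W_k^t$ be the finite set of terms of the chains assigned to the edges of $G_k^t$. Put
$$\Lambda^0=\emptyset,\qquad\Lambda^t=\{y\in X:\dist(y,W_k^t)\le\eta_k\text{ for all }k\ge0\}.$$

\textbf{Claim 1.} \emph{For $1\le j\le5$ we have $\Omega_j(x)=\Lambda^{t_j}\subseteq Z_{t_j+1}$.}

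The colors of the letters form an itinerary of $f^{|R|}x$. The edges of $G_0^\flat$ have color $0$, and those of $G_0^\sharp$ have color $1$. So if $t_j=0$, Lemmas \ref{freq}(2) and \ref{read}(2) give $\Omega_j(x)=\emptyset$.

Let $t=t_j\ge1$. The edges of $G_0^t$ have colors at most $t$, so Lemmas \ref{freq}(2) and \ref{read}(1) give $\Omega_j(x)\subseteq Z_{t+1}$. By \eqref{trace} and Lemmas \ref{freq}(2) and \ref{basic}(2), $\Omega_j(x)$ lies in the closed $\eta_k$-neighborhood of $W_k^t$ for each $k$. Thus $\Omega_j(x)\subseteq\Lambda^t$.

Conversely, let $y\in\Lambda^t$. For each $k$, some edge of $G_k^t$ has a term within $\eta_k$ of $y$. By Lemma \ref{freq}(1) and \eqref{trace}, the set $\{n:d(f^nx,y)\le2\eta_k\}$ is $j$-large. Since $\eta_k\to0$, we get $y\in\Omega_j(x)$.

\medskip
\textbf{Claim 2.} \emph{For $1\le t\le t_5$ we have $\Lambda^t\cap K_t\ne\emptyset$.}

Since $t_5\le t_4+1$, either $t\le t_4$ or $t=t_5$. For each $k$, let $e_k$ be a data loop of type $t$ in $G_k$ if $t\le t_4$, and let $e_k=E_k$ otherwise. By (P2), $e_k$ occurs in $\lambda(e_{k+1})$. Start with $S_0=e_0$, which is a letter of color $t$. By (P1) we can choose successively blocks $S_k$ of $N$ consecutive terms of $e_k$ such that $S_{k+1}$ is $\eps_k$-close to $S_k$. As $\delta_k\to0$, they converge to an orbit segment of a point $y$, and $y$ $\eta_k$-traces $S_k$ for every $k$. Hence $y\in\Lambda^t$, and $y\in K_t$ by (H2).

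\medskip
Now let $1\le j\le5$. If $\alpha_j=1$, then $t_{j-1}=t_j$, and Claim 1 gives $\Omega_{j-1}(x)=\Omega_j(x)$. If $\alpha_j=0$, then $t_j=t_{j-1}+1$. By the two claims, $\Omega_{j-1}(x)\subseteq Z_{t_j}$ while $\Omega_j(x)$ meets $K_{t_j}$. So these two sets differ.

If $\alpha_6=1$, the first term of $u_k$ lies in $W_k^{t_5}$ by (b). Hence $x\in\Lambda^{t_5}=\omega_f(x)$ by \eqref{trace}, and $\Omega_5(x)=\Omega_6(x)$. If $\alpha_6=0$, the choice of $u_0$ gives $f^{|R|}x\in K_{t_5+1}$, while $\Omega_5(x)\subseteq Z_{t_5+1}$. Hence $\Omega_5(x)\ne\Omega_6(x)$. This proves that $x\in\CC(\alpha)$. \qed

\section{Topological entropy of $\CC(\alpha)$: proof of Theorem \ref{ThmA}}\label{S5}

\begin{Prop}\label{local}
Let $(X,f)$ have the shadowing property, let $\alpha\in\AAA$, and let $U$ be an open neighborhood of a point $y$. If $\alpha_6=1$, assume that $y$ is recurrent. Then
$$\htop(f,\CC(\alpha)\cap U)\ge\htop(f,\omega_f(y)).$$
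\end{Prop}
\begin{proof}
Put $Y=\omega_f(y)$. We may assume that $\htop(f,Y)>0$. Fix $0<h<h'<\htop(f,Y)$. Choose $\eps>0$ so small that the closed $\eps$-ball at $y$ lies in $U$ and that, for infinitely many $n$, the set $Y$ contains an $(n,6\eps)$-separated set with at least $e^{nh'}$ points. Choose $\delta_0$ as in Lemma \ref{LemA}. Let $M$ be given by Lemma \ref{chains} for $Y$ and $\delta_0$.

If $\alpha_6=1$, put $z=y\in Y$ and let $R$ be empty. If $\alpha_6=0$, take any $z\in Y$ and let $R=(y,\dots,f^{m-1}y)$, where $m\geq1$ and $d(f^my,z)<\delta_0$.

For each point $v$ of the separated set, concatenate a $\delta_0$-chain from $z$ to $v$, the segment $(v,\dots,f^{n-1}v)$, and a $\delta_0$-chain from $f^nv$ to $z$. Take the two outer chains of length at most $M$. For at least $e^{nh'}/M^2$ points $v$, the pair of outer lengths is the same. The corresponding chains form a set $\Gamma\subseteq X^\ell$ with $\ell\le n+2M$, and their mutual distances in the maximum metric exceed $6\eps$. If $n$ is large, then $|\Gamma|>e^{h\ell}+6$.

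Apply Lemma \ref{colors} and then Lemma \ref{LemA}. The resulting points $x_\xi\in\CC(\alpha)$ satisfy $d(x_\xi,y)\le\eps$, so they lie in $U$. Lemma \ref{entropy} with $n_*=|R|$ gives $\htop(f,\CC(\alpha)\cap U)\ge h$. Finally, let $h$ increase to $\htop(f,Y)$.
\end{proof}

\emph{Proof of Theorem \ref{ThmA}.}
Put $E=U$ if $\alpha_6=0$, and $E=Rec(f)\cap U$ if $\alpha_6=1$. Then $\CC(\alpha)\cap U\subseteq E$, and we may assume that $E\neq\emptyset$. Lemma \ref{bowen} and Proposition \ref{local} give
$$\htop(f,E)\le\sup_{y\in E}\htop(f,\omega_f(y))\le\htop(f,\CC(\alpha)\cap U)\le\htop(f,E).$$
This proves the formula.

If $\mu$ is ergodic, then $\mu$-almost every $y$ is recurrent and $\omega_f(y)$ is the support of $\mu$. So Proposition \ref{local} gives $\htop(f,\CC(\alpha))\ge h_\mu(f)$, and the variational principle gives $\htop(f,\CC(\alpha))=\htop(f)$. If $f$ is transitive, every nonempty open set contains a point $y$ with $\omega_f(y)=X$, and Proposition \ref{local} gives the last assertion. \qed

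\section{Specification-like properties: proofs of Theorems \ref{ThmB} and \ref{ThmC}}\label{S6}

\subsection{Proof of Theorem \ref{ThmB}}
We may assume that $\htop(f)>0$. Let $0<h<h'<\htop(f)$, and take an ergodic measure $\mu$ with $h_\mu(f)>h'$. Let $\delta^*,\eps^*$ be given by Lemma \ref{PS} for $\mu$ and $h'$. Put $\eps=\delta^*\eps^*/7$, and let $\Delta$ be the mean metric.

For large $\ell$, Lemma \ref{PS} yields a finite set $\Gamma$ of orbit segments of length $\ell$, at mutual $\Delta$-distance greater than $6\eps$, with $|\Gamma|\ge e^{h'\ell}>e^{h\ell}+6$. Take $\ell$ so large that also
$$\ell\ge k(\eps/2)\qquad\text{and}\qquad\operatorname{diam}(X)\,g(\ell,\eps/2)/\ell\le\eps/2.$$
By almost specification, every finite word over $\Gamma$ is followed by some point. By compactness, so is every infinite word.

Apply Lemma \ref{colors}. For $\xi\in A^{\Zp}$, let $x_\xi$ follow $L(\xi_0,\kappa_0^*)L(\xi_1,\kappa_1^*)\cdots$, with $\kappa^*$ as in \eqref{kappa}. This sequence carries $\xi$, and $x_\xi\in\CC(110000)$ by Lemma \ref{read}(3). So $\htop(f,\CC(110000))\ge h$ by Lemma \ref{entropy}. Let $h$ increase to $\htop(f)$. \qed

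\subsection{An extension that preserves specification}
To prove Theorem \ref{ThmC}, we force every orbit to display $\kappa^*$ in some coordinate, starting from its last visit to a clopen set. The coordinate may be arbitrarily remote, and this is what preserves specification.

Let $\mathbb B=\{0,\dots,4\}^{\Zp}$, with the product topology. We view a sequence $\zeta$ in $\mathbb B$ as an array, whose entry at time $n$ in row $i\in\Zp$ is $\zeta(n)_i$. Let $\mathcal T\subseteq\mathbb B^{\Zp}$ consist of the arrays such that
\begin{itemize}
\item either row $0$ equals $\kappa^*$,
\item or row $0$ first differs from $\kappa^*$ at some time $J\geq0$, and row $J+1$ equals $\kappa^*$.
\end{itemize}

\begin{Lem}\label{arrays}
The set $\mathcal T$ is compact, and each of its elements has a row equal to $\kappa^*$. For every $J\ge0$, any assignment of entries to the rows $0,\dots,J$ at times greater than $J$ extends to an element of $\mathcal T$.
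\end{Lem}
\begin{proof}
On the open set where row $0$ differs from $\kappa^*$, the time of the first difference is locally constant. So $\mathcal T$ is closed. For the last assertion, let row $0$ first differ from $\kappa^*$ at time $J$, and let row $J+1$ equal $\kappa^*$.
\end{proof}

Let $g$ be a homeomorphism of a zero-dimensional compact metric space $Y$, and let $\mathcal P$ be a finite clopen partition. We say that $M$ \emph{works for} $\mathcal P$ if, for all $y_1,\dots,y_k\in Y$ and all data satisfying \eqref{gaps}, there is $y=g^Py$ such that $g^ny$ and $g^ny_i$ lie in the same atom of $\mathcal P$ for $n\in[a_i,b_i]$. Periodic specification means that some $M$ works for each $\mathcal P$. If $M$ works for $\mathcal P$, then it works for all coarser partitions, and $M+2n$ works for $\bigvee_{|i|\le n}g^{-i}\mathcal P$.

Let $U\subseteq Y$ be nonempty and clopen. Call $t\in\mathbb Z$ a \emph{visit} of $y$ if $g^ty\in U$. Let $Y_U$ be the set of pairs $(y,\zeta)\in Y\times\mathbb B^{\mathbb Z}$ with the following property: whenever $t<t'$ are integers, $t$ is a visit of $y$ and $(t,t')$ contains no visit, the block $\zeta|_{[t,t')}$ is an initial block of an element of $\mathcal T$. Since $U$ is clopen and $\mathcal T$ is compact, $Y_U$ is compact. It is zero-dimensional, and $g\times\sigma$ restricts to a homeomorphism of it, where $\sigma$ is the shift.

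\begin{Lem}\label{ext}
The projection $Y_U\to Y$ is onto, and each point fixed by $g^P$ lifts to a point fixed by $(g\times\sigma)^P$. If $g$ has the periodic specification property, then so does $(Y_U,g\times\sigma)$.
\end{Lem}
\begin{proof}
Fix $\zeta^0\in\mathcal T$. Given $y$, define $\zeta$ by restarting $\zeta^0$ at each visit of $y$. At times $n$ with no visit in $(-\infty,n]$, put $\zeta(n)=\zeta^0(0)$. This defines an equivariant section $Y\to Y_U$, in general discontinuous, and proves the first sentence.

For specification, it suffices to treat the partitions given by a finite clopen partition $\mathcal P$ of $Y$ refining $\{U,Y\setminus U\}$, together with the entries at time $0$ in the rows $0,\dots,J$. Let $M$ work for $\mathcal P$. We show that $M'=2M+J+2$ works for the partition of $Y_U$.

Take points $(y_i,\zeta_i)\in Y_U$ and integers $a_i,b_i,P$ satisfying \eqref{gaps} with $M'$. Extend these data to all $i\in\mathbb Z$ by
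$$a_{i+k}=a_i+P,\qquad b_{i+k}=b_i+P,\qquad (y_{i+k},\zeta_{i+k})=(g\times\sigma)^{-P}(y_i,\zeta_i).$$
Since $M$ works for $\mathcal P$, there is $y=g^Py$ which, for every $i$, has the same $\mathcal P$-name as $y_i$ on $[a_i-J-1,b_i]$ and has a visit at time $b_i+M+1$.

The visits of $y$ cut $\mathbb Z$ into finite intervals $[t,t')$, each of which meets at most one $[a_i,b_i]$. On each $[t,t')$ we let $\zeta$ be an initial block of an element of $\mathcal T$. We choose this element for one interval in each class modulo $P$, as follows, and extend periodically.
\begin{itemize}
\item If $[t,t')$ meets no $[a_i,b_i]$, use $\zeta^0$.
\item Suppose that it meets $[a_i,b_i]$ and $t\ge a_i-J-1$. Put $t''=\min\{t',b_i+1\}$. Then $t$ is a visit of $y_i$, and $(t,t'')$ contains no visit of $y_i$. So $\zeta_i|_{[t,t'')}$ is an initial block of an element of $\mathcal T$. Use that element.
\item Suppose that it meets $[a_i,b_i]$ and $t<a_i-J-1$. By Lemma \ref{arrays}, some element of $\mathcal T$, started at time $t$, agrees with $\zeta_i$ in the rows $0,\dots,J$ at all times $n\geq a_i$. Use that element.
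\end{itemize}
Then $(y,\zeta)\in Y_U$ is fixed by $(g\times\sigma)^P$. On each $[a_i,b_i]$, the array $\zeta$ agrees with $\zeta_i$ in the rows $0,\dots,J$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{ThmC}}
Let $Y_0$ be the two-sided full $2$-shift. Define $Y_{j+1}=(Y_j)_{U_j}$ for nonempty clopen sets $U_j\subseteq Y_j$. Each $Y_i$ has only countably many clopen subsets. So, by a diagonal enumeration, we can arrange that for every $i$ and every nonempty clopen $U\subseteq Y_i$, the preimage of $U$ in $Y_j$ equals $U_j$ for some $j\ge i$. Let $(X,f)$ be the inverse limit. It is a homeomorphism of a zero-dimensional compact metrizable space. It factors onto $Y_0$, so $\htop(f)>0$.

Every finite clopen partition of $X$ is pulled back from some $Y_j$. By Lemma \ref{ext}, $Y_j$ has periodic specification, and its periodic points lift to $X$ with the same period. Thus $f$ has periodic specification. In particular $f$ is mixing, so $X$ has no isolated points and is a Cantor set.

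Let $x\in NRec(f)$. Then $x$ has a clopen neighborhood $U$ with $f^nx\notin U$ for all $n\ge1$. For some $j$, the set $U$ is the preimage of $U_j$. Let $(y,\zeta)$ be the image of $x$ in $Y_{j+1}$. The last visit of $y$ to $U_j$ is at time $0$. Hence $\zeta|_{[0,n)}$ is an initial block of an element of $\mathcal T$ for every $n$, and $\zeta|_{\Zp}\in\mathcal T$ by compactness. So some row $m$ of $\zeta|_{\Zp}$ equals $\kappa^*$.

Let $\psi:X\to\{0,\dots,4\}$ be the continuous function that reads the entry at time $0$ in row $m$ of the array added in $Y_{j+1}$. Then $\psi(f^nx)=\kappa_n^*$ for all $n\geq0$. Thus $x$ has itinerary $\kappa^*$ for $N=1$, $K_i=\{\psi=i\}$ and $Z_i=\{\psi<i\}$. By Lemma \ref{read}(3), $x\in\CC(110000)$. The reverse inclusion holds by definition. \qed

\section{Applications: proofs of Corollaries \ref{CorA} and \ref{CorB}}\label{S7}

\subsection{Proof of Corollary \ref{CorA}}
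(1) If $\htop(f)>0$, every $\CC(\alpha)$ is nonempty by Theorem \ref{ThmA}. Suppose that $\htop(f)=0$. We recall the standard argument (compare \cite{Mo}) that every $Y=\omega_f(x)$ is then minimal.

Otherwise, take a minimal set $Y'\subsetneq Y$, a point $z\in Y\setminus Y'$ and $0<\eps<\dist(z,Y')/3$. Choose $\delta$ such that $\delta$-pseudo-orbits are $\eps$-traced. By Lemma \ref{chains}, there are $\delta$-chains $C,C'$ from $z$ to $z$ such that $C'$ has $|C|$ consecutive terms in $Y'$. The chains $C^{|C'|}$ and $(C')^{|C|}$ have the same length $\ell$. At some index, the first has the term $z$ and the second has a term in $Y'$. Tracing their concatenations gives $(n\ell,\eps)$-separated sets with $2^n$ points, which contradicts $\htop(f)=0$.

By \cite[Theorem 1.3(3)]{DHLT}, $\Omega_1(x)$ is the intersection of the supports of the invariant measures on $\omega_f(x)$. So minimality gives $\Omega_1(x)=\omega_f(x)$, and $x$ lies in $\CC(011111)\cup\CC(011110)$. The first of these sets contains every minimal set, so it is nonempty. The three possibilities are realized by a one-point system, a constant map on two points, and the full $2$-shift.

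(2) If $x\in\Omega_4(x)$, then $\Omega_4(x)=\Omega_6(x)$ by Lemma \ref{basic}(1). Hence $\CC(011101)\subseteq Rec(f)\setminus BR(f)$, and Theorem \ref{ThmA} applies. \qed

\subsection{Proof of Corollary \ref{CorB}}
(1) A generic homeomorphism has the shadowing property \cite{PP} and infinite entropy \cite{Ya}. Apply Theorem \ref{ThmA}.

For (2) and (3), note that the case satisfied by a point does not change when we pass to a subsystem containing it. We use the same subsystems as \cite[Section 9]{DHLT}.

(2) A $\beta$-shift contains an increasing sequence of transitive subshifts of finite type whose union is dense and whose entropies tend to $\log\beta$. They have the shadowing property, and all but finitely many of them meet $U$. Apply the last assertion of Theorem \ref{ThmA} to them.

(3) We may assume that $\htop(f)>0$. Then $\htop(f)$ is the supremum of the entropies of hyperbolic basic sets. For surfaces this is Katok's theorem \cite[Supplement]{KH}, and for the Ma\~n\'e diffeomorphisms it is shown in \cite[Section 9.3]{DHLT}. Basic sets have the shadowing property, so Theorem \ref{ThmA} applies to each of them. \qed

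\end{document}
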